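\documentclass[twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Property}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\ent}{\mathsf{h}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vht}{\tilde{\mathbf{h}}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mC}{\mathbf{C}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mR}{\mathbf{R}}
\newcommand{\mV}{\mathbf{V}}
\newcommand{\mX}{\mathbf{X}}
\newcommand{\Dt}{\widetilde{\Delta}}
\newcommand{\intd}{\int_{-1/2}^{1/2}}

\begin{document}

\title{On a Lower Bound on Continuous-Time Noncoherent Fading Channel
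Capacity: A Short Proof by Resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Durisi, Morgenshtern, and B\"olcskei bounded from below the noncoherent
capacity of continuous-time Rayleigh-fading channels with wide-sense
stationary uncorrelated scattering (WSSUS). They discretized the channel with
a Weyl-Heisenberg (WH) set, which produces self-interference that depends on
both the input and the fading gains. To control it, their proof uses a
worst-case noise lemma, splits the noise into two parts, and estimates an
additional mutual information.

We give a shorter proof. The receiver is handed a sample from the posterior
distribution of the fading gains, given the input and the
\emph{interference-free} output. By data processing, the price of this side
information does not involve the self-interference at all, and a scalar linear
estimate does the rest. Under the same hypotheses, we obtain a bound that
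contains no parameter to be optimized and dominates the original one term by
term.
\end{abstract}

\section{Introduction and Summary of Results}

When the realizations of a stationary fading process are unknown at both ends
of the link, capacity at high signal-to-noise ratio (SNR) depends on features
of the model that cannot be measured. It grows logarithmically in SNR if the
power spectral density (PSD) of the fading vanishes on a set of positive
measure~\cite{lapidoth05}, and double-logarithmically if the process is
regular~\cite{lapidoth03}. Durisi, Morgenshtern, and B\"olcskei~\cite{dmb}
(see also~\cite{dmb09}) showed that this distinction matters little for
continuous-time underspread WSSUS channels at practical SNR values. Their
conclusion rests on a capacity lower bound, \cite[Thm.~2]{dmb}, which is the
subject of this paper.

The bound concerns a discretized input-output (I/O) relation
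$\vy=\vh\odot\vx+\mP\vx+\vw$, where $\vh$ collects the fading gains and the
matrix $\mP$, whose diagonal is zero, describes self-interference. For
$\mP=\mathbf 0$ there is a well-known argument: reveal $\vh$ to the receiver,
and subtract the penalty $I(\vh;\vy\mid\vx)$, which Jensen's inequality bounds
by a log-determinant. We refer to Deng and Haimovich~\cite{deng}
and to~\cite{dorpinghaus,dsbs}. The difficulty for $\mP\neq\mathbf 0$ is that
$\mP$ and $\vh$ come from the same physical channel. The term $\mP\vx$ thus
carries information about $\vh$, and it enters the penalty as well as the
coherent term.

In~\cite[App.~E]{dmb}, the coherent term is treated by the worst-case noise
lemma of~\cite{diggavi}. The penalty is treated by dividing the noise, in
proportions $\alpha$ and $1-\alpha$, between two auxiliary outputs. One of the
two resulting terms is converted into a mutual information involving $\mP$ and
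estimated separately, and the outcome is optimized over~$\alpha$. We know of no
other proof. The later bounds in~\cite{herbert} and~\cite{orellana} address
different settings, namely a block-fading approximation and a channel matrix
with one unknown scalar parameter.

The purpose of this paper is to remove the difficulty by changing what is
revealed. In place of $\vh$, we reveal a fresh sample $\vht$ from the
conditional distribution of $\vh$ given $\vx$ and $\vh\odot\vx+\vw$. This
sample serves the receiver as a substitute for $\vh$, while $\mP\vx$ provides
no additional information about it. The penalty is therefore at most that of
the interference-free channel. The noise splitting, the second penalty term,
and the optimization all disappear. The resulting bound
(Theorem~\ref{thm:main}) pays for self-interference once, whereas the bound
in~\cite{dmb} pays twice. The proof also avoids a step of~\cite{dmb} that
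requires further justification (see Section~\ref{sec:why}). No result
of~\cite{dmb} is used without proof.

Several ingredients are borrowed. The model, the discretization, the guard
intervals, the calculation in Appendix~\ref{app:stat}, and the passage to
Corollary~\ref{cor:explicit} follow~\cite{dmb}. Bounding mutual information
through a linear estimate of a Gaussian input is M\'edard's
method~\cite{medard}. That a posterior sample can be exchanged with the true
value is known in Bayesian inference as the Nishimori identity, see,
e.g.,~\cite[Lem.~1]{barbier}; such samples have recently been used to bound
conditional information in a regression problem~\cite{replicas}. The limit
taken in Appendix~\ref{app:main} is one half of Szeg\H{o}'s classical theorem.
What we believe to be new is the use of a posterior sample, drawn in the
interference-free channel, as receiver side information.

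\subsubsection*{Notation}
Vectors and matrices are set in boldface, $\odot$ is the entrywise product,
and $(\cdot)^*$ and $(\cdot)^H$ denote conjugation and conjugate transposition.
We write $\CN(\mathbf 0,\mR)$ for the zero-mean proper Gaussian distribution
with (possibly singular) covariance matrix $\mR$, and $\ent(\cdot)$ for
differential entropy. Logarithms are natural, and integrals without limits
extend over the real line.

\section{System Model}

\subsection{Channel and Signal Model}

The channel $\bH$ maps the input $x(t)$ to
\begin{align*}
y(t)&=(\bH x)(t)+w(t)\\
&=\iint S_\bH(\tau,\nu)\,x(t-\tau)e^{j2\pi\nu t}\,d\tau\,d\nu+w(t).
\end{align*}
Here, $w(t)$ is proper white Gaussian noise of unit PSD, and $x$, $w$, and
$S_\bH$ are independent. The Rayleigh-fading and WSSUS assumptions mean that
integrals against the spreading function $S_\bH$ are zero-mean jointly proper
Gaussian, with
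\begin{equation}\label{eq:wssus}
\E\biggl[\iint S_\bH f_1\,\Bigl(\iint S_\bH f_2\Bigr)^{*}\biggr]
=\iint C_\bH\, f_1f_2^*
\end{equation}
for bounded measurable $f_1(\tau,\nu)$ and $f_2(\tau,\nu)$. The scattering
function $C_\bH(\tau,\nu)$ is nonnegative and integrates to one. Nothing else
is assumed about it until Section~\ref{sec:explicit}.

Fix $W,P>0$ and $0<\eta<1$, and let $\rho\triangleq P/W$ be the SNR. An input
is \emph{admissible for duration $D$} if its spectrum lies in $[-W/2,W/2]$
with probability one and
\begin{equation}\label{eq:constraints}
\E\|x\|^2\le DP,\qquad
\E\int_{|t|>D/2}|x(t)|^2dt\le\eta\,\E\|x\|^2 .
\end{equation}

\subsection{Channel Capacity}

The receiver observes the signal $y_f(t)$ obtained from $y(t)$ by ideal
low-pass filtering to the band $[-W/2-\nu_0,W/2+\nu_0]$, where $\nu_0\ge0$.
Capacity is
\[
C\triangleq\liminf_{D\to\infty}\frac1D\sup I(x;y_f),
\]
the supremum being over admissible inputs. Mutual information between random
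signals is understood as in~\cite{gelfand}; we use only that it obeys the
data-processing inequality. Capacities are written as limits in~\cite{dmb}.
Lower bounds on the $\liminf$ apply to them a fortiori.

\section{A Lower Bound on Capacity}

\subsection{Outline}

Section~\ref{sec:disc} recalls the discretized channel, and
Section~\ref{sec:bound} states the bound. The idea of its proof is discussed
in Section~\ref{sec:why}. Section~\ref{sec:explicit} specializes the bound to
underspread channels.

\subsection{Discretization by a WH Set}\label{sec:disc}

Let the functions $g_{k,n}(t)\triangleq g(t-kT)e^{j2\pi nFt}$,
$k,n\in\mathbb Z$, be orthonormal. As in~\cite{dmb}, the WH set $(g,T,F)$ is
required to have two properties.

\begin{prop}\label{prop:band}
The spectrum of $g$ lies in $[-F/2,F/2]$, and $N_x\triangleq W/F$ is an odd
integer $2N+1$.
\end{prop}

\begin{prop}\label{prop:decay}
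The pulse $g$ is even, and $g(t)=\mathcal O(|t|^{-1-\mu})$ as $|t|\to\infty$
for some $\mu>0$.
\end{prop}

For $K_x=2K+1$, we transmit
\begin{equation}\label{eq:input}
x(t)=\sum_{|k|\le K}\sum_{|n|\le N}x[k,n]\,g_{k,n}(t)
\end{equation}
and compute $y[k,n]\triangleq\langle y_f,g_{k,n}\rangle$ for the same indices.
By Property~\ref{prop:band}, these $g_{k,n}$ pass the receive filter
unchanged, so that $y[k,n]=\langle y,g_{k,n}\rangle$. Stacking the
$J\triangleq K_xN_x$ samples, one time slot after another, gives
\begin{equation}\label{eq:io}
\vy=\vh\odot\vx+\mP\vx+\vw,\qquad \vw\sim\CN(\mathbf 0,\mI).
\end{equation}
The entries of $\vh$ are $h[k,n]\triangleq\langle\bH g_{k,n},g_{k,n}\rangle$.
The matrix $\mP$ has zero diagonal, and its off-diagonal entry in row $(k,n)$
and column $(l,m)$ is $\langle\bH g_{l,m},g_{k,n}\rangle$. The capacity of the
discretized channel is
\begin{equation}\label{eq:Cd}
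C_d\triangleq\liminf_{K_x\to\infty}\frac{1}{(K_x+2K_g)T}\,
\sup_{\E\|\vx\|^2\le K_xTP}I(\vx;\vy).
\end{equation}
The constant $K_g$ counts the guard slots at each end of the block and does not
affect the value of $C_d$.

The statistics of~\eqref{eq:io} are expressed through the ambiguity function
$A_g(\tau,\nu)\triangleq\int g(t)g^*(t-\tau)e^{-j2\pi\nu t}dt$. Set
\begin{align*}
r[0,0]&\triangleq\iint C_\bH(\tau,\nu)\,|A_g(\tau,\nu)|^2\,d\tau\,d\nu,\\
M(\tau,\nu)&\triangleq\sum_{(k,n)\ne(0,0)}|A_g(\tau-kT,\nu-nF)|^2,\\
\sigma_I^2&\triangleq\iint C_\bH(\tau,\nu)\,M(\tau,\nu)\,d\tau\,d\nu .
\end{align*}
Appendix~\ref{app:stat} verifies the following two facts.
\begin{itemize}
\item[(S1)] The vectors $\vh[k]\triangleq(h[k,n])_{|n|\le N}$ form a
stationary zero-mean proper Gaussian process whose entries have variance
$r[0,0]$. The process has an integrable, positive semidefinite PSD matrix
$\mC(\theta)$, that is,
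\[
\mR[k]\triangleq\E\bigl[\vh[k]\vh^H[0]\bigr]
=\intd\mC(\theta)e^{j2\pi k\theta}d\theta .
\]
\item[(S2)] Every row of $\mP$ has expected squared norm at most
$\sigma_I^2\le1$.
\end{itemize}

\subsection{The Bound for General Scattering Functions}\label{sec:bound}

\begin{thm}\label{thm:main}
Consider any Rayleigh-fading WSSUS channel and any orthonormal WH set with
Properties~\ref{prop:band} and~\ref{prop:decay}. Let $s\triangleq TF\rho$ and
$h\sim\CN(0,1)$. Then
\[
C\ \ge\ C_d\ \ge\ L_0(\rho)\ \ge\ L_1(\rho),
\]
where
\begin{align}
L_0(\rho)\triangleq{}&\frac{W}{TF}\,\E\log\bigl(1+r[0,0]\,s|h|^2\bigr)\notag\\
&-\frac1T\intd\log\det\bigl(\mI+s\mC(\theta)\bigr)d\theta\notag\\
&-\frac{W}{TF}\log\bigl(1+s\sigma_I^2\bigr)\label{eq:L0}
\end{align}
and
\begin{align}
L_1(\rho)\triangleq{}&\frac{W}{TF}\,
\E\log\biggl(1+\frac{r[0,0]\,s|h|^2}{1+s\sigma_I^2}\biggr)\notag\\
&-\inf_{0<\alpha<1}\biggl\{\frac1T\intd
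\log\det\Bigl(\mI+\frac s\alpha\mC(\theta)\Bigr)d\theta\notag\\
&\qquad\qquad+\frac{W}{TF}
\log\biggl(1+\frac{s\sigma_I^2}{1-\alpha}\biggr)\biggr\}.\label{eq:L1}
\end{align}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:guard} for $C\ge C_d$, and Appendix~\ref{app:main} for
the other two inequalities.
\end{IEEEproof}

The inequality $C_d\ge L_1(\rho)$ is the statement of~\cite[Thm.~2]{dmb}.

\subsection{Why Resample the Channel?}\label{sec:why}

Whatever side information $\vht$ is given to the receiver, the chain rule
yields
\begin{align}
I(\vx;\vy)&=I(\vx;\vy,\vht)-I(\vx;\vht\mid\vy)\notag\\
&\ge I(\vx;\vy,\vht)-I(\vht;\vx,\vy),\label{eq:chain}
\end{align}
provided that the last term is finite. We call the two terms
in~\eqref{eq:chain} the \emph{coherent term} and the \emph{penalty term}. The
choice $\vht=\vh$, made in~\cite{dmb}, complicates both.

\paragraph*{The penalty term}
The true gains are observed through $\vu\triangleq\vh\odot\vx+\vw$ and also
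through $\mP\vx$. A posterior sample drawn given $(\vx,\vu)$ has the same joint
distribution with $(\vx,\vu)$ as $\vh$ has, but it is connected to $\mP\vx$
only through $(\vx,\vu)$. One application of the data-processing inequality
then eliminates $\mP$.

\paragraph*{The coherent term}
In~\cite[App.~E]{dmb}, interference plus noise is replaced, conditionally on
$h[k,n]$, by Gaussian noise with the same \emph{unconditional} variance. If
$\mP$ and $\vh$ are dependent, such a replacement can increase mutual
information. For example, let $y=h(x+bx')+w$ with $b>0$ and independent
$h,w\sim\CN(0,1)$ and $x,x'\sim\CN(0,s)$. As $s\to0$,
\begin{align*}
I(x;y\mid h)&=\E\log\biggl(1+\frac{s|h|^2}{1+b^2s|h|^2}\biggr)\\
&=s-(1+2b^2)s^2+\mathcal O(s^3),
\end{align*}
whereas Gaussian noise of variance $1+b^2s$ gives the larger value
$s-(1+b^2)s^2+\mathcal O(s^3)$. Our proof works with the conditional variance
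throughout. It can afford a cruder estimate of the coherent term, because the
penalty term is free of interference. In particular, the conclusion
of~\cite[Thm.~2]{dmb} holds exactly as stated there.

\subsection{The Bound for Underspread Channels}\label{sec:explicit}

Let $\mathcal D\triangleq[-\tau_0,\tau_0]\times[-\nu_0,\nu_0]$ with
$\tau_0,\nu_0>0$. Following~\cite[Def.~1]{dmb}, suppose that
\begin{equation}\label{eq:underspread}
\iint_{\mathcal D}C_\bH(\tau,\nu)\,d\tau\,d\nu\ge1-\epsilon
\end{equation}
for some $\epsilon\in[0,1]$. The channel is \emph{underspread} when both
$\epsilon$ and the area of $\mathcal D$ are small.

\begin{cor}\label{cor:explicit}
In the setting of Theorem~\ref{thm:main}, assume~\eqref{eq:underspread} and
$\Dt\triangleq2\nu_0T<1$. Let $m_g\triangleq\min_{\mathcal D}|A_g|^2$ and
$M_g\triangleq\sup_{\mathcal D}M$. Then
\begin{align}
C_d\ge\frac{W}{TF}\biggl\{&\E\log\bigl(1+s(1-\epsilon)m_g|h|^2\bigr)
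-\Dt\log\Bigl(1+\frac{s}{\Dt}\Bigr)\notag\\
&-(1-\Dt)\log\Bigl(1+\frac{s\epsilon}{1-\Dt}\Bigr)\notag\\
&-\log\bigl(1+s(M_g+\epsilon)\bigr)\biggr\}.\label{eq:explicit}
\end{align}
\end{cor}
\begin{IEEEproof}
See Appendix~\ref{app:cor}.
\end{IEEEproof}

The bound $L_2$ of~\cite[Cor.~3]{dmb} is obtained from~\eqref{eq:explicit} by
dividing $s$ by $1+s(M_g+\epsilon)$ in the first term, by $\alpha$ in the
second and third, and by $1-\alpha$ in the fourth, and then optimizing over
$\alpha\in(0,1)$. Each of these divisions can only lower the bound. Hence,
\eqref{eq:explicit} implies $C_d\ge L_2$, the inequality on which the
finite-SNR analysis in~\cite{dmb} is based.

\section{Conclusions}

We proved the capacity lower bound of~\cite{dmb}, in a stronger form, by giving
the receiver a resampled copy of the fading gains. Self-interference then
enters at a single point of the argument and costs at most
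$\log(1+s\sigma_I^2)$ per symbol. The proof uses only that $\mP$ has zero
diagonal and rows of bounded mean energy. It needs neither the Gaussianity of
$\mP$ nor any knowledge of how $\mP$ depends on $\vh$.

\appendices

\section{Proof That $C\ge C_d$}\label{app:guard}

By Property~\ref{prop:decay},
$\int_{|t|>lT}|g(t)|^2dt=\mathcal O(l^{-1-2\mu})$, which is summable over $l$.
We can thus fix an integer $K_g$ with
\[
N_x\sum_{l\ge K_g}\int_{|t|>lT}|g(t)|^2dt\le\eta .
\]
For large $D$, let $K_x$ be the largest odd integer with $(K_x+2K_g)T\le D$.
Applying the Cauchy--Schwarz inequality to~\eqref{eq:input}, we get
\begin{align*}
\int_{|t|>D/2}|x(t)|^2dt
&\le\|\vx\|^2N_x\sum_{|k|\le K}\int_{|t|>D/2}|g(t-kT)|^2dt\\
&\le\eta\|\vx\|^2,
\end{align*}
where the second step uses $D/2\ge(K+K_g)T$. Orthonormality gives
$\|x\|=\|\vx\|$, and Property~\ref{prop:band} gives the bandwidth constraint.
Every input allowed in~\eqref{eq:Cd} therefore yields an admissible $x(t)$.
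By data processing, $I(x;y_f)\ge I(\vx;\vy)$. Since $(K_x+2K_g)T/D\to1$, it
follows that $C\ge C_d$.

\section{Statistics of the Coefficients in~\eqref{eq:io}}\label{app:stat}

The substitution $t\mapsto t+kT$ shows that the inner product of
$g_{l,m}(t-\tau)e^{j2\pi\nu t}$ with $g_{k,n}(t)$ equals
\begin{multline}\label{eq:shift}
e^{j2\pi[kT(\nu+(m-n)F)-mF\tau]}\\
\times A_g^*\bigl(\tau+(l-k)T,\ \nu+(m-n)F\bigr).
\end{multline}
The coefficient $\langle\bH g_{l,m},g_{k,n}\rangle$ is the integral
of~\eqref{eq:shift} against $S_\bH$.

Take $(l,m)=(k,n)$ first. Let $\Phi\triangleq C_\bH|A_g|^2$ and
$\vb(\tau)\triangleq(e^{-j2\pi nF\tau})_{|n|\le N}$. By~\eqref{eq:wssus},
\[
\E\bigl[\vh[k]\vh^H[l]\bigr]
=\iint\Phi(\tau,\nu)e^{j2\pi(k-l)T\nu}\,\vb(\tau)\vb^H(\tau)\,d\tau\,d\nu .
\]
Writing $\nu=(\theta+q)/T$ with $|\theta|\le1/2$ and $q\in\mathbb Z$, we obtain
(S1) with
\begin{equation}\label{eq:psd}
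\mC(\theta)=\frac1T\sum_{q\in\mathbb Z}\int
\Phi\Bigl(\tau,\frac{\theta+q}{T}\Bigr)\vb(\tau)\vb^H(\tau)\,d\tau .
\end{equation}

Next, the sum of the squared magnitudes of~\eqref{eq:shift} over all
$(l,m)\ne(k,n)$ is $M(\tau,\nu)$. By~\eqref{eq:wssus}, each row of $\mP$ thus
has expected squared norm at most $\sigma_I^2$. Finally, \eqref{eq:shift} with
$l=m=0$ and Bessel's inequality give
\begin{equation}\label{eq:bessel}
|A_g(\tau,\nu)|^2+M(\tau,\nu)\le1,
\end{equation}
so that $\sigma_I^2\le1$ and $r[0,0]\le1$. This proves (S2).

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We take $\vx\sim\CN(\mathbf 0,s\mI)$. This input is allowed in~\eqref{eq:Cd},
because $Js=K_xTP$. Number the entries of all vectors by $i=1,\dots,J$, let
$\mR\triangleq\E[\vh\vh^H]$, and write
\[
\vy=\vu+\vz,\qquad\vu\triangleq\vh\odot\vx+\vw,\qquad\vz\triangleq\mP\vx .
\]

\subsubsection{The Resampled Channel}
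Let $Q$ be the distribution of $\vh$. Given $(\vx,\vw,\vh,\mP)$, draw $\vht$
from the posterior distribution of $\vh$ given $(\vx,\vu)$ alone, namely
\begin{equation}\label{eq:posterior}
Q(d\va\mid\vx,\vu)\ \propto\ e^{-\|\vu-\va\odot\vx\|^2}\,Q(d\va).
\end{equation}
The first two of the following properties hold by construction.
\begin{itemize}
\item[(R1)] $(\vx,\vu,\vht)$ has the same distribution as $(\vx,\vu,\vh)$.
\item[(R2)] Given $(\vx,\vu)$, the vectors $\vht$ and $\vy$ are independent.
\item[(R3)] $\E[z_ix_i^*\mid\vht]=\E[z_iu_i^*\mid\vht]=0$ for every $i$.
\end{itemize}
To see (R3), change the signs of $x_i$ and $w_i$, and hence of $u_i$. This
preserves the distribution of $(\vx,\vw,\vh,\mP)$ and
leaves~\eqref{eq:posterior} unchanged. It also leaves $z_i$ unchanged, since
$\mP$ has zero diagonal. Thus, $(x_i,u_i,z_i,\vht)$ and
$(-x_i,-u_i,z_i,\vht)$ have the same distribution. All variables involved have
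finite second moments, and (R3) follows.

We now bound the two terms in~\eqref{eq:chain}.

\subsubsection{The Penalty Term}
With $\mX\triangleq\operatorname{diag}\{\vx\}$,
\begin{align}
I(\vht;\vx,\vy)&\overset{(a)}{\le}I(\vht;\vx,\vu)
\overset{(b)}{=}I(\vh;\vu\mid\vx)\notag\\
&\overset{(c)}{=}\E\log\det\bigl(\mI+\mR^{1/2}\mX^H\mX\mR^{1/2}\bigr)\notag\\
&\overset{(d)}{\le}\log\det(\mI+s\mR).\label{eq:penalty}
\end{align}
Here, (a) is data processing, by (R2); (b) uses (R1) and the independence of
$\vh$ and $\vx$; (c) is the mutual information of the Gaussian channel
$\vu=\mX\vh+\vw$; and (d) is Jensen's inequality for the concave function
$\log\det$, with $\E[\mX^H\mX]=s\mI$.

\subsubsection{The Coherent Term}
Let $v_i\triangleq\E[|z_i|^2\mid\vht]$. Since $\vx$ is white and independent of
$\mP$, (S2) gives $\E[v_i]\le s\sigma_I^2$. By (R1) and (R3),
\begin{gather*}
\E[|x_i|^2\mid\vht]=s,\qquad\E[y_ix_i^*\mid\vht]=s\tilde h_i,\\
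\E[|y_i|^2\mid\vht]=1+s|\tilde h_i|^2+v_i .
\end{gather*}
Consequently, the estimate
$\hat x_i\triangleq s\tilde h_i^*y_i/(1+s|\tilde h_i|^2+v_i)$, a function of
$(y_i,\vht)$, has conditional mean-square error
\begin{equation}\label{eq:mse}
\E\bigl[|x_i-\hat x_i|^2\bigm|\vht\bigr]
=\frac{s(1+v_i)}{1+s|\tilde h_i|^2+v_i}
\le\frac{s(1+v_i)}{1+s|\tilde h_i|^2}.
\end{equation}
It follows that
\begin{align}
I(\vx;\vy,\vht)
&\overset{(a)}{\ge}\sum_{i=1}^J
\bigl[\log(\pi es)-\ent(x_i-\hat x_i\mid\vht)\bigr]\notag\\
&\overset{(b)}{\ge}\sum_{i=1}^J
\E\bigl[\log(1+s|\tilde h_i|^2)-\log(1+v_i)\bigr]\notag\\
&\overset{(c)}{\ge}J\,\E\log\bigl(1+r[0,0]\,s|h|^2\bigr)\notag\\
&\qquad-J\log(1+s\sigma_I^2).\label{eq:coherent}
\end{align}
In (a) we used $\ent(\vx)=J\log(\pi es)$ and
$\ent(\vx\mid\vy,\vht)\le\sum_i\ent(x_i-\hat x_i\mid\vht)$. Step (b) follows
from~\eqref{eq:mse}, because a complex random variable with second moment
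$\sigma^2$ has differential entropy at most $\log(\pi e\sigma^2)$. Step (c)
uses $\tilde h_i\sim\CN(0,r[0,0])$ and Jensen's inequality.

\subsubsection{Passing to the Limit}
Insert~\eqref{eq:penalty} and~\eqref{eq:coherent} into~\eqref{eq:chain}, divide
by $(K_x+2K_g)T$, and recall that $N_x/T=W/(TF)$. This gives
$C_d\ge L_0(\rho)$, once we know that
\begin{multline}\label{eq:szego}
\limsup_{K_x\to\infty}\frac1{K_x}\log\det(\mI+s\mR)\\
\le\intd\log\det\bigl(\mI+s\mC(\theta)\bigr)d\theta .
\end{multline}

Inequality~\eqref{eq:szego} is part of Szeg\H{o}'s theorem for block Toeplitz
matrices. For completeness, here is a direct argument. Let $\mV(\theta)$ be the
$J\times N_x$ matrix with blocks $K_x^{-1/2}e^{j2\pi k\theta}\mI$, $|k|\le K$.
Then
\begin{align*}
\mC_{K_x}(\theta)&\triangleq\mV^H(\theta)\mR\mV(\theta)\\
&=\sum_{|k|<K_x}\Bigl(1-\frac{|k|}{K_x}\Bigr)\mR[k]e^{-j2\pi k\theta}
\end{align*}
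is a Fej\'er mean of $\mC(\theta)$. Placed side by side, the matrices
$\mV(\theta+m/K_x)$, $0\le m<K_x$, form a unitary matrix. The determinant of a
positive definite matrix is at most the product of the determinants of its
diagonal blocks (Fischer's inequality~\cite[Sec.~7.8]{horn}). Using this in the
basis just constructed and averaging over $\theta$, we get
\[
\frac1{K_x}\log\det(\mI+s\mR)
\le\intd\log\det\bigl(\mI+s\mC_{K_x}(\theta)\bigr)d\theta .
\]
The Fej\'er means of an integrable function converge to it in
$L^1$~\cite[Ch.~I]{katznelson}. Moreover, $\mA\mapsto\log\det(\mI+s\mA)$ is
Lipschitz on the positive semidefinite matrices, as its gradient
$s(\mI+s\mA)^{-1}$ is bounded there. This proves~\eqref{eq:szego}.

Finally, fix $\alpha\in(0,1)$. The three terms in~\eqref{eq:L1} arise from
those in~\eqref{eq:L0} by dividing $s$ by $1+s\sigma_I^2\ge1$, by $\alpha<1$,
and by $1-\alpha<1$, respectively. This cannot increase the first term or
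decrease the two subtracted ones. Hence, $L_0(\rho)\ge L_1(\rho)$, and the
proof is complete.

\section{Proof of Corollary~\ref{cor:explicit}}\label{app:cor}

By~\eqref{eq:underspread} and~\eqref{eq:bessel}, we have
$r[0,0]\ge(1-\epsilon)m_g$ and $\sigma_I^2\le M_g+\epsilon$.
By~\eqref{eq:psd}, all diagonal entries of $\mC(\theta)$ equal one function
$c(\theta)$, and Hadamard's inequality gives
\[
\log\det\bigl(\mI+s\mC(\theta)\bigr)\le N_x\log\bigl(1+sc(\theta)\bigr).
\]
The set $|\theta|\le\nu_0T$ has measure $\Dt$, and the integral of $c$ over it
is at most $r[0,0]\le1$. For $\nu_0T<|\theta|\le1/2$, only Doppler shifts with
$|\nu|>\nu_0$ appear in~\eqref{eq:psd}, so the integral of $c$ over this set is
at most $\epsilon$. Jensen's inequality on each of the two sets yields
\begin{multline*}
\intd\log\bigl(1+sc(\theta)\bigr)d\theta\\
\le\Dt\log\Bigl(1+\frac s{\Dt}\Bigr)
+(1-\Dt)\log\Bigl(1+\frac{s\epsilon}{1-\Dt}\Bigr).
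\end{multline*}
Inserting these estimates into~\eqref{eq:L0} gives~\eqref{eq:explicit}.

\end{document}
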